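# Koldobsky's slicing inequality for measures, from second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Koldobsky's slicing inequality for arbitrary measures, in every codimension and with the original constant. It uses neither John's theorem nor intersection bodies. The same argument proves the complex case with half the original constant. As a by-product, we obtain the optimal dependence on the codimension.

## 1. Introduction

Let $B$ be the Euclidean unit ball of $\mathbb R^n$ and $\omega_n$ its volume. We write $|A|$ for the volume of a set and $|x|$ for the Euclidean norm of a vector. For $1\le k\le n-1$ and a Borel function $f\ge0$, put
$$
c_{n,k}=\frac{\omega_n^{(n-k)/n}}{\omega_{n-k}},\qquad S_k(f)=\sup_H\int_H f ,
$$
where $H$ runs over the linear subspaces of codimension $k$, each with its Lebesgue measure. On $\mathbb C^n=\mathbb R^{2n}$, define $S_k^{\mathbb C}(f)$ in the same way, using only complex subspaces of complex codimension $k$.

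**Theorem 1.** *Let $L\subset\mathbb R^n$ be an origin-symmetric convex body, and let $f\ge0$ be an integrable Borel function vanishing outside $L$. Then*
$$
\int f\ \le\ n^{k/2}\,\frac n{n-k}\,c_{n,k}\,S_k(f)\,|L|^{k/n}.
$$

**Theorem 2.** *Let $L\subset\mathbb C^n$ be the unit ball of a complex norm, and let $f\ge0$ be an integrable Borel function vanishing outside $L$. Then*
$$
\int f\ \le\ n^{k}\,\frac n{n-k}\,c_{2n,2k}\,S_k^{\mathbb C}(f)\,|L|^{k/n}.
$$

Taking $f=g\mathbf 1_L$ with $g$ even and continuous gives both main results of Koldobsky's paper [1]. Theorem 1 is [1, Theorem 2], with the same constant. The case $k=1$ of Theorem 2 is [1, Theorem 4], with the factor $2n$ there replaced by $n$.

### Previous proofs

The case $k=1$ of Theorem 1 first appeared in [2]. The proof in [1] encloses $L$ in an ellipsoid by John's theorem. It then uses the fact that ellipsoids are generalized $k$-intersection bodies, and applies a stability theorem for that class. The complex case also needs a symmetrization of the ellipsoid and the Fourier characterization of complex intersection bodies.

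Klartag and Koldobsky [3, §2] shortened the argument for $k=1$. The shortest proof I know that gives the stated constant for all $k$ is due to Giannopoulos, Koldobsky and Zvavitch [4]; see also [5, §4.3]. It has three inputs:

- John's theorem;
- the measure on the Grassmannian that represents an ellipsoid as a generalized $k$-intersection body;
- a moment lemma of Milman and Pajor [6, Lemma 2.1].

Chasapis, Giannopoulos and Liakopoulos [7] took a different route, through the Blaschke–Petkantschin formula and Grinberg's inequality. They removed the symmetry and continuity assumptions and obtained the constant $(C\sqrt{n-k})^k$, with an unspecified absolute $C$.

### What is new

The proofs in [1–5] need an ellipsoid containing *every point* of $L$, which is why they use John's theorem. We observe that it is enough to control the mass of $f$ *in mean square*. The second-moment ellipsoid of $f$ does this. It is given by a formula, it lies inside $L$, and the factor $n^{k/2}$ comes from $\operatorname{tr}I=n$. No extremal problem has to be solved.

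The rest is one chain of three elementary inequalities. Its last two are the ellipsoid case of the comparison argument in [4], which we prove directly. The second-moment ellipsoid is classical (see [6]), and moments were used for non-central hyperplane sections of general measures in [8].

The chain also proves a sharp inequality, (3) below, that involves no convex body. It leads to the following improvement, which to my knowledge is new.

**Theorem 3.** *There is an absolute constant $C$ such that, under the hypotheses of Theorem 1,*
$$
\int f\ \le\ \big(C\sqrt{n/k}\big)^{k}\,S_k(f)\,|L|^{k/n}.
$$

Koldobsky [9], using [10], proved this with an additional factor $\log^{3/2}(en/k)$ inside the bracket. Following [3, 11, 12], J. Tao [13] recently showed that the best constant is at least $(c\sqrt{n/k})^k$. So the order $\sqrt{n/k}$ in Theorem 3 is optimal for all $n$ and $k$.

Section 2 is the entire proof of Theorem 1, and Section 3 proves Theorem 2. Neither depends on Section 4, where Theorem 3 is proved.

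## 2. Proof of Theorem 1

**Lemma.** *Let $f,g\ge0$ be Borel functions on $\mathbb R^n$ with $\int_H f\le\int_H g$ for every subspace $H$ of codimension $k$. Then, for every invertible linear map $T$,*
$$
\int |T^{-1}x|^{-k}f(x)\,dx\ \le\ \int |T^{-1}x|^{-k}g(x)\,dx .
$$

*Proof.* The pair $f\circ T$, $g\circ T$ also satisfies the hypothesis, because the Jacobian of $T:H\to TH$ is the same on both sides. Substituting $x=Ty$, we may therefore assume $T=I$.

Fix $H$ and let $U$ be a Haar-distributed orthogonal matrix. For each unit vector $\theta$, the law of $U\theta$ is the uniform probability measure $\sigma$ on the sphere. Polar coordinates, first in $H$ and then in $\mathbb R^n$, give
$$
\mathbb E\int_{UH}f
=(n-k)\omega_{n-k}\int_0^\infty r^{n-k-1}\!\int f(r\theta)\,d\sigma(\theta)\,dr
=\frac{(n-k)\omega_{n-k}}{n\omega_n}\int|x|^{-k}f(x)\,dx .
$$
The same holds for $g$. Now take expectations in $\int_{UH}f\le\int_{UH}g$. ∎

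*Proof of Theorem 1.* We may assume $\int f=1$ and $S_k(f)<\infty$. The matrix $\int xx^{\mathsf T}f(x)\,dx$ is positive definite, since hyperplanes have measure zero. Let $T$ be its positive square root, and put
$$
E=TB,\qquad \|x\|=|T^{-1}x| .
$$
Since $L=-L$, the support functions of $E$ and $L$ satisfy
$$
h_E(u)=|Tu|=\Big(\int\langle x,u\rangle^2f(x)\,dx\Big)^{1/2}\le\max_{x\in L}|\langle x,u\rangle|=h_L(u).
$$
Thus
$$
E\subset L,\qquad\text{and also}\qquad\int\|x\|^2f(x)\,dx=\operatorname{tr}(T^{-2}T^2)=n. \tag{1}
$$

Let $D$ be the centered Euclidean ball with $|D|=|E|$. All its central sections of codimension $k$ have volume $|E|^{1-k/n}/c_{n,k}$. So the Lemma applies to $f$ and $g=\lambda\mathbf 1_D$, where $\lambda=c_{n,k}S_k(f)|E|^{k/n-1}$. We obtain
$$
n^{-k/2}\ \le\ \int\|x\|^{-k}f(x)\,dx\ \le\ \lambda\int_D\|x\|^{-k}dx\ \le\ \lambda\int_E\|x\|^{-k}dx\ =\ \lambda\,\frac n{n-k}\,|E|. \tag{2}
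$$
The four steps are justified as follows.

- The first is Jensen's inequality for $t\mapsto t^{-k/2}$, together with (1).
- The second is the Lemma.
- The third holds because $|D\setminus E|=|E\setminus D|$, while $\|x\|^{-k}\le1$ outside $E$ and $\|x\|^{-k}\ge1$ in $E$.
- The last follows from the substitution $x=Ty$ and $\int_B|y|^{-k}dy=\frac n{n-k}\omega_n$.

Inserting the value of $\lambda$ gives
$$
1\ \le\ n^{k/2}\,\frac n{n-k}\,c_{n,k}\,S_k(f)\,|E|^{k/n}. \tag{3}
$$
Since $|E|\le|L|$, the theorem follows. ∎

**Remark.** The derivation of (3) did not use $L$. It holds for every Borel probability density with finite second moments, where
$$
|E|^2=\omega_n^2\det\int xx^{\mathsf T}f(x)\,dx .
$$
Its constant is sharp for all $n$ and $k$. Indeed, let $f$ be uniform on the shell $\{1-\varepsilon\le|x|\le1\}$ and let $\varepsilon\to0$. Then $E\to n^{-1/2}B$ and $S_k(f)\to(n-k)\omega_{n-k}/(n\omega_n)$, so the right side of (3) tends to $1$.

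## 3. Proof of Theorem 2

The Lemma holds on $\mathbb C^n$ for complex subspaces of complex codimension $k$, complex-linear $T$, and exponent $-2k$. The proof is the same with $U$ a Haar-distributed unitary matrix: both $T$ and $U$ map complex subspaces to complex subspaces, and $U\theta$ is uniform on $S^{2n-1}$.

Assume $\int f=1$ and $S_k^{\mathbb C}(f)<\infty$. Let $T$ be the positive square root of the $n\times n$ Hermitian matrix $\int zz^*f(z)\,dz$. Put $\|z\|=|T^{-1}z|$ and $E=\{z:\|z\|\le1\}$. Then $\int\|z\|^2f(z)\,dz=n$.

With $\langle\cdot,\cdot\rangle$ now the Hermitian product, the invariance $e^{it}L=L$ gives
$$
h_E(u)=|Tu|=\Big(\int|\langle z,u\rangle|^2f(z)\,dz\Big)^{1/2}
\le\max_{z\in L}|\langle z,u\rangle|=\max_{z\in L}\operatorname{Re}\langle z,u\rangle=h_L(u).
$$
So $E\subset L$. Let $D$ be the centered Euclidean ball with $|D|=|E|$, and let $\lambda=c_{2n,2k}S_k^{\mathbb C}(f)|E|^{k/n-1}$. Exactly as in (2),
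$$
n^{-k}\le\int\|z\|^{-2k}f(z)\,dz\le\lambda\int_D\|z\|^{-2k}dz\le\lambda\int_E\|z\|^{-2k}dz=\lambda\,\frac{n}{n-k}\,|E| .
$$
Insert the value of $\lambda$ and use $|E|\le|L|$. ∎

## 4. A by-product: the optimal dependence on $k$

To prove Theorem 3 we apply (3) to an exponential tilt of $f$ whose second-moment ellipsoid is small. The method for finding the tilt is Klartag's [14]; see also [15]. We use a power of the Laplace transform in place of its logarithm, because we need moments about the origin rather than about the barycenter.

This section uses one outside result, the Bourgain–Milman inequality [16]. It states that there is an absolute constant $\beta>0$ such that every origin-symmetric convex body $L\subset\mathbb R^n$ and its polar $L^\circ=\{\xi:h_L(\xi)\le1\}$ satisfy
$$
|L|\,|L^\circ|\ge\beta^n\omega_n^2. \tag{4}
$$

*Proof of Theorem 3.* Assume $\int f=1$. Replacing $f$ by $\frac12(f(x)+f(-x))$ changes no integral over a subspace, so assume also that $f$ is even. For $\xi\in\mathbb R^n$, define
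$$
Z(\xi)=\int e^{\langle\xi,x\rangle}f(x)\,dx,\qquad
f_\xi(x)=\frac{e^{\langle\xi,x\rangle}f(x)}{Z(\xi)},
$$
$$
b_\xi=\int x f_\xi(x)\,dx,\qquad
\Sigma_\xi=\int xx^{\mathsf T}f_\xi(x)\,dx .
$$
Then $Z\ge1$ by evenness, and $b_\xi\in L$ by convexity. For $\xi\in kL^\circ$ we have $Z(\xi)\le e^k$ and $f_\xi\le e^kf$.

The smooth function $\Phi=nZ^{1/n}$ satisfies
$$
\nabla\Phi=Z^{1/n}\,b_\xi,\qquad
\nabla^2\Phi=Z^{1/n}\Big(\Sigma_\xi-\big(1-\tfrac1n\big)b_\xi b_\xi^{\mathsf T}\Big).
$$
By Cauchy–Schwarz, $b_\xi b_\xi^{\mathsf T}\le\Sigma_\xi$ as quadratic forms, that is, $|\Sigma_\xi^{-1/2}b_\xi|\le1$. Hence $\nabla^2\Phi$ is positive definite, and
$$
\det\nabla^2\Phi=Z\,\Big(1-\big(1-\tfrac1n\big)|\Sigma_\xi^{-1/2}b_\xi|^2\Big)\det\Sigma_\xi\ \ge\ \frac1n\det\Sigma_\xi .
$$
In particular $\Phi$ is strictly convex, so $\nabla\Phi$ is injective. It maps $kL^\circ$ into $e^{k/n}L$. By the change of variables formula,
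$$
\frac1n\int_{kL^\circ}\det\Sigma_\xi\,d\xi\ \le\ |\nabla\Phi(kL^\circ)|\ \le\ e^k|L| .
$$

Choose $\xi\in kL^\circ$ minimizing $\det\Sigma_\xi$, and let $E=\Sigma_\xi^{1/2}B$. By (4) and $ne^k\le(2e)^n$,
$$
|E|^2=\omega_n^2\det\Sigma_\xi\ \le\ \frac{ne^k\,\omega_n^2\,|L|}{k^n|L^\circ|}\ \le\ \Big(\frac{2e}{\beta k}\Big)^n|L|^2 .
$$
Apply (3) to $f_\xi$, and use $S_k(f_\xi)\le e^kS_k(f)$:
$$
1\ \le\ \Big(\frac{2e^3}{\beta}\cdot\frac nk\Big)^{k/2}\frac n{n-k}\,c_{n,k}\,S_k(f)\,|L|^{k/n}.
$$
Finally, $\frac n{n-k}\le k+1\le2^k$. Also $c_{n,k}\le1$, because $\omega_m^{1/m}$ decreases in $m$ by the log-convexity of the Gamma function. The theorem follows with $C=(8e^3/\beta)^{1/2}$. ∎
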